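\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\arc}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A Direct Proof that Simple Hamiltonian Paths and\\ Simple Perfect Matchings Have the Same Blockers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Perles proved that in the complete convex geometric graph on $2m$ vertices, the smallest edge sets that meet all non-crossing Hamiltonian paths are exactly the smallest edge sets that meet all non-crossing perfect matchings. Their proof goes through a classification of these sets. We give a short, self-contained proof that needs no classification: it consists of one lemma on zig-zag paths and two brief inductions. The classification can then be read off from the same lemma.
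\end{abstract}

\section{Introduction}

Let $G=CK(2m)$ be the complete convex geometric graph of order $2m$: its vertices are the corners of a convex $2m$-gon, and its edges are the sides (called \emph{boundary edges}) and the diagonals. Subgraphs of $G$ are treated as sets of edges.

\begin{definition}
A subgraph of $G$ is \emph{simple} if no two of its edges cross. We write $\M$ for the family of simple perfect matchings (SPMs) of $G$, and $\h$ for the family of its simple Hamiltonian paths (SHPs).
\end{definition}

Tur\'an-type problems for convex geometric graphs ask how many edges can be kept while a given family of configurations is excluded; see~\cite{KP96} for disjoint edges and~\cite{CP92} for pairwise crossing edges. For spanning configurations it is convenient to look at the deleted edges instead.

\begin{definition}
A set of edges \emph{blocks} a family $\F$ of subgraphs of $G$ if it shares an edge with each member of $\F$. Such sets of minimum cardinality are the \emph{blockers} for $\F$, and $\B(\F)$ is the collection of all of them.
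\end{definition}

Keller and Perles~\cite{KP12} classified the blockers for $\M$. These are certain caterpillar trees, described in Theorem~\ref{Thm:SPMs} below. In~\cite{KP18} the same authors obtained the following result.

\begin{theorem}[\cite{KP18}]\label{Thm:Main}
In the complete convex geometric graph on $2m$ vertices, $\B(\h)=\B(\M)$.
\end{theorem}

\noindent They later determined the blockers for SHPs in graphs of odd order as well~\cite{KP21}.

\medskip

The proof of Theorem~\ref{Thm:Main} in~\cite{KP18}, the simplest we know of, has three stages. First, a count over a family of SHPs shows that the boundary edges of a blocker for $\h$ are consecutive. Next, three restrictions on its diagonals, which require two more constructions of SHPs, show that it is one of the caterpillars. Finally, it invokes the result of~\cite{KP12} that these caterpillars block $\M$, which is proved there by a double induction.

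In this paper we replace the last two stages by a single paragraph. The paths of the first stage yield a rule for lengthening a set of parallel edges that avoids the blocker (Lemma~\ref{Lem:Extend}). Given an SPM that avoids the blocker, this rule turns it, from the inside out, into an SPM of parallel edges that also avoids the blocker, and this is impossible. We never need to locate the diagonals of the blocker, and we use no outside result.

Several ingredients are due to Keller and Perles. Observations~\ref{Obs1} and~\ref{Obs2} come from~\cite{KP12,KP18}. The path in Lemma~\ref{Lem:Extend} is the one used in~\cite[Proposition~3.1]{KP18}, and our Proposition~\ref{Prop:Boundary} is that proposition, with the count recast as an induction. What is new is the use of this path as an extension rule, and the induction along a matching.

The proof of Theorem~\ref{Thm:Main} occupies Sections~\ref{sec:Preliminaries} and~\ref{sec:proof}. Section~\ref{sec:caterpillars}, on which it does not depend, recovers the classification of~\cite{KP12}.

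\section{Notation and Observations}
\label{sec:Preliminaries}

For $m=1$ the graph has just one edge and the theorem is trivial, so let $m\ge2$. The vertices are named in cyclic order by integers, read modulo $2m$. The edge $[i,j]$ has \emph{direction} $i+j \bmod 2m$, and $D(k)$ is the set of edges of direction $k$. Boundary edges have odd direction.

\begin{observation}\label{Obs1}
If $B$ blocks $\h$ and $|B|\le m$, then $B$ has exactly one edge of each odd direction and no edge of even direction. Moreover, $B$ contains a boundary edge.
\end{observation}

\begin{proof}
Each union $D(k)\cup D(k+1)$ is a zig-zag SHP, so $B$ uses at least one of any two consecutive directions. With at most $m$ edges, it must use every second direction, once each. These are the odd directions, because $B$ meets the SHP $(0,1,\ldots,2m-1)$, which consists of boundary edges.
\end{proof}

\begin{observation}\label{Obs2}
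The blockers for $\M$ and for $\h$ have $m$ edges, and $\B(\M)\subseteq\B(\h)$.
\end{observation}

\begin{proof}
The vertices on either side of an edge of an SPM are matched among themselves, so the edge joins vertices of opposite parity. Hence the $m$ edges $[0,1],[0,3],\ldots,[0,2m-1]$ block $\M$. Every set that blocks $\M$ also blocks $\h$, since alternate edges of an SHP form an SPM. By Observation~\ref{Obs1}, fewer than $m$ edges cannot block $\h$.
\end{proof}

From now on, fix $B\in\B(\h)$. An \emph{arc} $I=\arc{a}{b}$ is a sequence $a,a+1,\ldots,b$ of consecutive vertices whose number $b-a+1$ is \emph{even} and lies between $0$ and $2m$. Its \emph{complement} is the arc $\arc{b+1}{a+2m-1}$. Its \emph{ladder} is the matching
\[
L(I)=\{[a,b],\,[a+1,b-1],\,[a+2,b-2],\,\ldots\}.
\]
If $I$ is nonempty, its ladder ends with a boundary edge, the \emph{middle edge} of $I$. We call $I$ \emph{free} if $L(I)\cap B=\emptyset$. We shall use two immediate facts.
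\begin{enumerate}
\item[(a)] \emph{Of an arc and its complement, exactly one is free.} Indeed, their ladders partition $D(a+b)$, which contains exactly one edge of $B$. In particular, no arc with $2m$ vertices is free.
\item[(b)] \emph{If $\arc{a}{b}$ is nonempty and free, then $\arc{a+1}{b-1}$ is free, and the middle edge of $\arc{a}{b}$ is not in $B$.}
\end{enumerate}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{sec:proof}

By Observation~\ref{Obs2}, it remains to show that $B$ meets every SPM. We begin with the extension rule.

\begin{lemma}\label{Lem:Extend}
If $I=\arc{a}{v-1}$ is free and $[v,v+1]\notin B$, then $\arc{a}{v+1}$ is free.
\end{lemma}

\begin{proof}
By (a), $I$ has at most $2m-2$ vertices, so $\arc{a}{v+1}$ is an arc. If it is not free, then its complement $J$ is free. Consider the zig-zag paths
\[
(v,\ a,\ v-1,\ a+1,\ \ldots)\qquad\text{and}\qquad(v+1,\ a-1,\ v+2,\ a-2,\ \ldots),
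\]
which cover $I\cup\{v\}$ and $J\cup\{v+1\}$, respectively. (If $I$ or $J$ is empty, the corresponding path is a single vertex.) The boundary edge $[v,v+1]$ joins them into an SHP; see Figure~\ref{fig:path}. This SHP consists of $[v,v+1]$, the ladders $L(I)$ and $L(J)$, and edges of the even direction $a+v$. It therefore avoids $B$, a contradiction.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,11}{\coordinate (p\i) at ({210-30*\i}:2);}
\draw[gray!50] (0,0) circle (2);
\draw[very thick] (p0)--(p3) (p1)--(p2) (p6)--(p11) (p7)--(p10) (p8)--(p9) (p4)--(p5);
\draw[dashed] (p4)--(p0) (p3)--(p1) (p5)--(p11) (p6)--(p10) (p7)--(p9);
\foreach \i in {0,...,11}{\fill (p\i) circle (2pt);}
\node at (210:2.35) {$a$};
\node at (122:2.5) {$v-1$};
\node at (90:2.35) {$v$};
\node at (58:2.5) {$v+1$};
\node at (27:2.65) {$v+2$};
\node at (238:2.5) {$a-1$};
\node at (165:2.6) {$I$};
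\node at (315:2.6) {$J$};
\end{tikzpicture}
\caption{The SHP of Lemma~\ref{Lem:Extend}, for $m=6$. The two ladders and the edge $[v,v+1]$ are solid. The dashed edges have even direction.}
\label{fig:path}
\end{figure}

\begin{proposition}\label{Prop:Boundary}
After a rotation of the labels, the boundary edges in $B$ are $[0,1],\ldots,[t-1,t]$ for some $1\le t\le m$.
\end{proposition}

\begin{proof}
Call a maximal run of boundary edges outside $B$ a \emph{gap}. Since $B$ contains some boundary edges but not all, there is a gap. Take any gap, and rotate the labels so that its last edge is $[2m-1,2m]$. Then $[0,1]\in B$, so $\arc{2}{2m-1}$ is free by (a). For $1\le k<m$, freeness passes along the chain
\begin{equation}\label{Eq:Chain}
\arc{2k}{2m-1}\ \longrightarrow\ \arc{2k+1}{2m-2}\ \longrightarrow\ \arc{2k+1}{2m}\ \longrightarrow\ \arc{2k+2}{2m-1},
\end{equation}
by (b), Lemma~\ref{Lem:Extend}, and (b) again. By induction, the arcs $\arc{2k}{2m-1}$, $1\le k<m$, are all free, so their middle edges $[m,m+1],\ldots,[2m-2,2m-1]$ are not in $B$. Thus every gap has at least $m$ edges. Two gaps would leave no boundary edge for $B$, so there is only one.
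\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Label the vertices as in Proposition~\ref{Prop:Boundary}, and suppose that an SPM $M$ avoids $B$. We show, by induction on the number of vertices, that \emph{every arc $\arc{a}{b}\subseteq\{0,\ldots,2m-1\}$ whose vertices are matched among themselves by $M$ is free}. For $\arc{0}{2m-1}$ this contradicts (a).

Empty arcs are free. Given a nonempty arc $\arc{a}{b}$ as above, let $[c,b]$ be the edge of $M$ at $b$. No edge of $M$ crosses $[c,b]$, so the induction hypothesis applies to $\arc{c+1}{b-1}$ and to $\arc{a}{c-1}$.
\begin{itemize}
\item If $c=a$, then $\arc{a+1}{b-1}$ is free and $[a,b]\notin B$. Hence $\arc{a}{b}$ is free.
\item If $c>a$, then $\arc{a}{c-1}$ is nonempty and free. Its middle edge is not among $[0,1],\ldots,[t-1,t]$, so $c>t$. Therefore none of $[c,c+1],[c+2,c+3],\ldots,[b-1,b]$ is in $B$. Appending these pairs to $\arc{a}{c-1}$ one at a time, Lemma~\ref{Lem:Extend} shows that $\arc{a}{b}$ is free.\qedhere
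\end{itemize}
\end{proof}

\section{The Structure of the Blockers}
\label{sec:caterpillars}

Lemma~\ref{Lem:Extend} also gives the explicit form of the blockers. (The parameters used in~\cite{KP12,KP18} are $\epsilon_{k+1}=k-a_k$.)

\begin{theorem}[\cite{KP12,KP18}]\label{Thm:SPMs}
Let $m\ge2$. Up to rotation, the blockers for $\M$, and for $\h$, are exactly the sets
\begin{equation}\label{Eq:Blocker}
\{[k,k+1]:0\le k<t\}\ \cup\ \{[a_k,\,2k+1-a_k]:t\le k<m\},
\end{equation}
where $2\le t\le m$ and $t-1\ge a_t\ge a_{t+1}\ge\cdots\ge a_{m-1}\ge1$.
\end{theorem}

\begin{proof}
Let $B$ be a blocker, labelled as in Proposition~\ref{Prop:Boundary}. For $1\le k<m$, the arc $\arc{2k+1}{2m}$ in~\eqref{Eq:Chain} is free, so $\arc{1}{2k}$ is not. Hence the edge of $B$ of direction $2k+1$ is $[a_k,b_k]$, with $1\le a_k\le k$ and $b_k=2k+1-a_k$. In particular $[1,2]\in B$, so $t\ge2$, and $a_{t-1}=t-1$. Now let $t-1\le k\le m-2$. The arc $\arc{a_k+1}{b_k-1}$ is free, and $[b_k,b_k+1]\notin B$ because $t\le b_k\le 2k$. By Lemma~\ref{Lem:Extend}, $\arc{a_k+1}{b_k+1}$ is free. Its ladder consists of the edges $[x,2k+3-x]$ with $a_k<x\le k+1$, so $a_{k+1}\le a_k$. Thus $B$ has the form~\eqref{Eq:Blocker}.

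Conversely, the set~\eqref{Eq:Blocker} has $m$ edges, so it suffices to show that it meets every SPM $M$. We may assume that $M$ contains none of $[0,1],\ldots,[t-1,t]$. Then no edge of $M$ has both ends in $\{0,\ldots,t\}$, since a shortest such edge would be one of these. As $M$ is simple, the partners $f(i)$ of the vertices $i=0,\ldots,t$ satisfy
\[
2m>f(0)>f(1)>\cdots>f(t)>t.
\]
The sums $i+f(i)$ are therefore weakly decreasing and lie between $2t+1$ and $2m-1$; in particular, $t<m$. They are odd, so write $i+f(i)=2g(i)+1$. Then $k\mapsto g(a_k)$ is a weakly increasing map of $\{t,\ldots,m-1\}$ into itself, and iterating it from $t$ leads to a fixed point $k$.\footnote{This is the standard Knaster--Tarski argument. De Castro~\cite{dC26} uses a monotone iteration for the corresponding step in his classification of the blockers for non-nested matchings.} For this $k$ we have $f(a_k)=2k+1-a_k$, so $M$ contains an edge of~\eqref{Eq:Blocker}.
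\end{proof}

\end{document}
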